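\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\Sf}{\mathsf S}\newcommand{\Rk}{\mathcal R}\newcommand{\Pk}{\mathcal P}
\newcommand{\Hk}{\mathcal H_\alpha}\newcommand{\hh}{\mathfrak h}
\newcommand{\bh}{\mathbf h}\newcommand{\bp}{\mathbf p}\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}\newcommand{\bu}{\mathbf u}\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\om}{\omega}\newcommand{\lam}{\lambda}

\begin{document}

\title[Quantitative weak mixing for all substitutions]{Uniform spectral estimates for all weakly mixing substitution $\Z$-actions}
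\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weakly mixing primitive substitution $\Z$-action is quantitatively weakly mixing. If the substitution matrix has no eigenvalues on the unit circle, the spectral measure of a regular function of mean zero gives an arc of radius $r$ mass at most $C(\log\frac1r)^{-\gamma\log\log\log\frac1r}$. This improves the log-H\"older bound of Bufetov, Marshall-Maldonado and Solomyak and removes their irreducibility assumption. With no assumption on the matrix, and in particular in the Salem case, the mass is at most $C(\log\log\frac1r)^{-\gamma}$. If the eigenvalues on the unit circle are roots of unity, a log-H\"older bound holds, and in general it is optimal up to the exponent.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of spectral measures of primitive substitution systems. Such a system is weakly mixing when the spectral measures of functions of mean zero have no atoms. One then asks how small the mass of an arc of radius $r$ must be. A bound that is uniform over all arcs gives a rate of decay of correlations in the Ces\`aro mean.

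Bufetov, Marshall-Maldonado and Solomyak \cite[Theorem 2.2]{BMS} proved the uniform bound $C(\log\frac1r)^{-\gamma}$, for some $\gamma>0$, under two assumptions on the substitution matrix: its characteristic polynomial is irreducible, and it has no eigenvalues on the unit circle. They did not expect this bound to be sharp. They also asked whether some uniform estimate holds for substitutions of Salem type \cite[Remark 2.8]{BMS}.

Our results are as follows. Theorem~\ref{th:main} drops the first assumption and gives a bound smaller than \emph{every} power of $1/\log\frac1r$. Theorem~\ref{th:all} drops both assumptions, so that weak mixing alone implies an explicit uniform modulus of continuity. Theorem~\ref{th:lower} shows that the second assumption cannot be removed from Theorem~\ref{th:main}.

As in \cite{BMS}, we expand the spectral parameter into lattice-valued digits, and each nonzero digit contracts the twisted Birkhoff sums by a fixed factor. Two ingredients are added to this scheme.

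The first is the quantitative Subspace Theorem of Evertse and Ferretti \cite{EF}. Liouville's inequality, which is the tool used in \cite{BMS}, produces of the order of $\log N$ nonzero digits among the first $N$. We produce of the order of $\log N\log\log N$.

The second is a source of cancellation which counting digits does not detect. Suppose that the orbit of the spectral parameter on the torus comes $\delta$-close to the origin and leaves in the Perron--Frobenius direction. Then the twisted sums lose a power of $\delta$, rather than a fixed factor (Lemma~\ref{lem:exit}). The proof uses the invariant section of the twisted cocycle found by Rajabzadeh and Safaee \cite{RS}; see also \cite{Sol}.

\section{Statement of results}

\subsection{Background}
We refer to \cite{Queff} for the general theory. Throughout, $\zeta$ is a primitive aperiodic substitution on $d$ letters, $\Sf$ is its matrix, and $\theta$ is the Perron--Frobenius eigenvalue of $\Sf$. We denote by $(X,T,\mu)$ the associated uniquely ergodic subshift and put $Uf=f\circ T$. The spectral measure $\sigma_f$ on $\T=\R/\Z$ is defined by $\int e^{2\pi ik\om}\,d\sigma_f(\om)=\langle U^kf,f\rangle$. We write $\|y\|_\T$ for the distance from $y$ to $\Z$, and
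$$\Omega_f(r)=\sup_{\om\in\T}\sigma_f(B_r(\om)).$$

Fix $\alpha\in(0,1)$. For $f:X\to\C$ let
$$\|f\|_\alpha=\|f\|_\infty+\sup_{m\ge1}\,m^\alpha\sup\{|f(x)-f(y)|:\ x_j=y_j\text{ for }|j|<m\}.$$
Let $\Hk$ be the Banach space of functions of mean zero for which this norm is finite. It contains the cylindrical functions of mean zero of all levels. For functions of $x_0$ alone, which are the ones considered in \cite{BMS}, we have $\|f\|_\alpha=\|f\|_\infty$.

A word $v$ with first letter $b$ is a \emph{return word} if $vb$ is admissible. We use one direction of Host's criterion.

\begin{theorem}[\cite{Host}; see {\cite[Theorem 2.1]{BMS}}]\label{th:host}
If $\eta\in\R$ and $\eta|\zeta^n(v)|\to0\pmod1$ for every return word $v$, then $e^{2\pi i\eta}$ is an eigenvalue of $(X,T,\mu)$.
\end{theorem}

\subsection{Regularity beyond log-H\"older}

\begin{theorem}\label{th:main}
Suppose that $\Sf$ has no eigenvalues on the unit circle. Then either $(X,T,\mu)$ is not weakly mixing, or there are $C,\gamma,r_0>0$, depending only on $\zeta$ and $\alpha$, such that
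$$\Omega_f(r)\le C\|f\|_\alpha^2\,\Bigl(\log\frac1r\Bigr)^{-\gamma\log\log\log\frac1r}\qquad\text{for all } f\in\Hk,\ 0<r<r_0 .$$
\end{theorem}

The matrix may be reducible, singular or non-diagonalizable.

\subsection{Eigenvalues on the unit circle}

\begin{theorem}\label{th:all}
Suppose that $(X,T,\mu)$ is weakly mixing. There are $C,\gamma,r_0>0$, depending only on $\zeta$ and $\alpha$, such that the following holds for all $f\in\Hk$ and $0<r<r_0$.
\begin{enumerate}
\item[(i)] $\Omega_f(r)\le C\|f\|_\alpha^2(\log\log\frac1r)^{-\gamma}$.
\item[(ii)] If every eigenvalue of $\Sf$ of modulus one is a root of unity, then $\Omega_f(r)\le C\|f\|_\alpha^2(\log\frac1r)^{-\gamma}$.
\end{enumerate}
\end{theorem}

Substitutions of Salem type, for which $\Sf$ is irreducible over $\Q$ and $\theta$ is a Salem number, are weakly mixing (see \cite[Section 5.2]{BMS}). So (i) applies to all of them.

\begin{cor}\label{cor:qwm}
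Suppose that $(X,T,\mu)$ is weakly mixing. For $f\in\Hk$, $g\in L^2(\mu)$ and all large $R$,
$$\frac1R\sum_{k=0}^{R-1}|\langle U^kf,g\rangle|^2\le C\|f\|_\alpha^2\|g\|_2^2\,(\log\log R)^{-\gamma}.$$
The last factor can be replaced by $(\log R)^{-\gamma}$ in the setting of Theorem~\ref{th:all}(ii), and by $(\log R)^{-\gamma\log\log\log R}$ in that of Theorem~\ref{th:main}.
\end{cor}

\begin{proof}
This implication is classical \cite{Stri,Last}; we include the argument. Let $a_k=\overline{\langle U^kf,g\rangle}$, $s=\sum_{k<R}|a_k|^2$ and $P(\om)=\sum_{k<R}a_ke^{2\pi ik\om}$. On an arc $I$ of length $1/R$ we have $\sup_I|P|^2\le R\int_I|P|^2+2\int_I|PP'|$. Summing over $R$ such arcs gives $\int|P|^2d\sigma_f\le14Rs\,\Omega_f(1/R)$. Since $s=\langle\sum a_kU^kf,g\rangle$, it follows that $s\le14R\,\Omega_f(1/R)\|g\|_2^2$.
\end{proof}

\begin{theorem}\label{th:lower}
Suppose that $\theta$ is the only eigenvalue of $\Sf$ of modulus greater than one. Then there is $f\in\Hk$ with
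$$\limsup_{r\to0}\,\Bigl(\log\frac1r\Bigr)^{9d^2}\Omega_f(r)=\infty .$$
\end{theorem}

This applies to substitutions of Salem type. It also applies to the weakly mixing Chacon substitution $0\mapsto0012$, $1\mapsto12$, $2\mapsto012$, whose matrix has eigenvalues $3,1,0$. Thus Theorem~\ref{th:all}(ii) is optimal up to the value of $\gamma$. In the Salem case the best modulus for the class $\Hk$ lies between a power of $\log$ and a power of $\log\log$. We do not determine it. We also leave open whether a H\"older bound holds in Theorem~\ref{th:main}.

\subsection{Comparison with earlier results}
Apart from \cite{BMS}, the closest result for $\Z$-actions is due to Moll \cite{Moll}. He obtained power-logarithmic upper and lower bounds for the Chacon map, using the eigenvalue $1$; see also \cite[Section 7]{AFS}. We use the eigenvalue $1$ in the same way in Theorem~\ref{th:all}(ii).

For $\Z$-actions of Salem type, \cite{BMS} gives H\"older estimates at the points of $\Q(\theta)$, with non-uniform constants, and rules out uniform H\"older estimates. Marshall-Maldonado and Solomyak \cite{MS} have since treated suspension flows of Salem type. They obtain a rate slightly worse than a power of $\log\log$ for almost every roof vector, and a rate of $\log^*$ type for the self-similar flow. Neither result covers the constant roof, that is, the $\Z$-action.

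On the Diophantine side, Lemma~\ref{lem:sums} below is a quantitative form of Evertse's inequality for sums of $S$-units \cite{Ev}. The Subspace Theorem was applied to lacunary series by Corvaja and Zannier \cite{CZ}, and its quantitative form was used to count digit changes by Bugeaud and Evertse \cite{BE}. Nguyen \cite{Ng} recently used Roth's theorem to obtain qualitative Fourier decay from two multiplicatively independent Pisot bases.

\subsection{Scheme of the proofs}
Put $e(y)=e^{-2\pi iy}$ and $S_R^x(f,\om)=\sum_{j=0}^{R-1}e(j\om)f(T^jx)$. By the spectral theorem,
\begin{equation}\label{eq:fejer}
\int_X|S_R^x(f,\om)|^2\,d\mu(x)=\int_\T\Bigl|\sum_{j=0}^{R-1}e(j(\om-t))\Bigr|^2d\sigma_f(t).
\end{equation}
For $R=\lfloor1/(2r)\rfloor$ the right-hand side is at least $4\pi^{-2}R^2\sigma_f(B_r(\om))$. So the upper bounds follow from estimates of $S_R^x$ that are uniform in $x$ and $\om$.

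Section~\ref{sec:lattice} introduces the digits of $\om$. Section~\ref{sec:sums} gives three conditions under which $S_R^x$ is small: there are many nonzero digits; $\om$ is close to a rational with a given denominator; the orbit leaves the origin in the Perron--Frobenius direction. Sections~\ref{sec:hyp} and~\ref{sec:circle} show that one of them always holds, and Section~\ref{sec:lower} proves the lower bound.

The positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\zeta$ and $\alpha$, as do the constants implied by $O(\cdot)$ and $\asymp$.

\section{Return words and approximation by lattice points}\label{sec:lattice}

\subsection{Return words}
Replacing $\zeta$ by a power changes neither the system nor the hypotheses of the theorems. So we may assume that $\zeta(0)$ begins with the letter $0$, and that no root of unity other than $1$ is an eigenvalue of $\Sf$.

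Let $\Rk$ be the finite set of return words that begin with $0$ and contain it only once. Every $x\in X$ is a concatenation of words from $\Rk$. For $v\in\Rk$ there is a unique decomposition $\zeta(v)=v_1\cdots v_k$ with $v_j\in\Rk$ (cf.\ \cite{Dur}); we call the $v_j$ the \emph{blocks} of $\zeta(v)$. Passing to a further power, we assume that the image of every letter contains $0$, and that $\zeta(0)$ contains $w0$ for all $w\in\Rk$. Then
\begin{equation}\label{eq:proper}
\begin{gathered}
\text{all the words $\zeta(v)$, $v\in\Rk$, have the same first block $w_0$,}\\
\text{and every $w\in\Rk$ is a non-final block of each of them.}
\end{gathered}
\end{equation}

Let $A(v,w)$ be the number of blocks of $\zeta(v)$ equal to $w$. Put $h_n(v)=|\zeta^n(v)|$ and $\bh_n=(h_n(v))_{v\in\Rk}$, so that $\bh_n=A^n\bh_0$. The matrix $A$ is positive, and its Perron--Frobenius eigenvalue is $\theta$ because $h_n(v)\asymp\theta^n$.

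Choose a positive vector $\bu$ and a positive linear functional $\nu$ with $A\bu=\theta\bu$, $\nu A=\theta\nu$ and $\nu(\bh_0)=1$. On $\C^\Rk$ we use the norm $\|\by\|=\max_v|y(v)|/u(v)$, for which $\|A\|=\theta$. There is $\theta_*<\theta$ such that
\begin{equation}\label{eq:gap}
\|A^n\by\|\le C\theta_*^n\|\by\|\qquad\text{whenever }\nu(\by)=0 .
\end{equation}

\begin{lemma}\label{lem:host}
If the system is weakly mixing, $\eta\in\R$, and $\eta\bh_n\to0\pmod{\Z^\Rk}$, then $\eta\in\Z$.
\end{lemma}

\begin{proof}
Let $v$ be any return word and $b$ its first letter. Let $w'$ be the prefix of $\zeta(b)$ preceding the first $0$, and write $\zeta(v)=w'w''$. Then $w''$ begins with $0$ and $w''w'0$ is admissible, so $w''w'$ is a concatenation of words from $\Rk$. Hence $|\zeta^{n+1}(v)|$ is a fixed integer combination of the coordinates of $\bh_n$, and Theorem~\ref{th:host} applies.
\end{proof}

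Let $W$ be the real span of the vectors $\bh_n$, and let $L=W\cap\Z^\Rk$. This is a lattice in $W$, and $AL\subset L$. The sequences $h_n(v)$ satisfy the recurrence given by the characteristic polynomial of $\Sf$. Hence $D:=\dim W\le d$, and the set $\Theta$ of nonzero eigenvalues of $A|_W$ is a Galois-invariant subset of the spectrum of $\Sf$. It contains $\theta$. Let $K\subset\C$ be the field generated by $\Theta$.

For $\lam\in\Theta$ define a linear map $\varphi_\lam:W\to\C$ by $\varphi_\lam(P(A)\bh_0)=P(\lam)$, where $P\in\R[x]$. Then $\varphi_\lam A=\lam\varphi_\lam$, and $\varphi_\theta=\nu$ on $W$. Fix $q_0\in\N$ with $q_0L\subset\Z[A]\bh_0$. For $\bz\in L$ and $\tau\in\operatorname{Gal}(K/\Q)$ we have
\begin{equation}\label{eq:galois}
q_0\varphi_\lam(\bz)\in\Z[\lam],\qquad\tau(\varphi_\lam(\bz))=\varphi_{\tau\lam}(\bz).
\end{equation}

\subsection{Digits}
The following expansion is that of \cite[Section 3]{BMS}, carried out in $W$. For $\om\in[0,1)$ write
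$$\om\bh_n=\bp_n+\beps_n,$$
where $\bp_n$ is a point of $L$ nearest to $\om\bh_n$. The \emph{digits} of $\om$ are $\bz_0=-\bp_0$ and
$$\bz_n=A\bp_{n-1}-\bp_n=\beps_n-A\beps_{n-1},\qquad n\ge1 .$$
The vectors $\beps_n$ are bounded, so the digits lie in a finite set $F\subset L$ independent of $\om$. Since $A\bp_n\in L$, we have $\|\beps_{n+1}\|\le\|A\beps_n\|$ and hence $\|\bz_{n+1}\|\le2\theta\|\beps_n\|$. So there is $\rho>0$ such that
\begin{equation}\label{eq:rho}
\bz_{n+1}\ne0\ \Longrightarrow\ \|\beps_n\|\ge\rho .
\end{equation}
The subspace $W$ is rational, so its distance from $\Z^\Rk\setminus L$ is positive. Therefore
\begin{equation}\label{eq:dist}
\|\beps_n\|\asymp\max_{v\in\Rk}\|\om h_n(v)\|_\T .
\end{equation}
Finally, put $b_i(\lam)=-\varphi_\lam(\bz_i)$. Iterating $\beps_n=A\beps_{n-1}+\bz_n$ gives
\begin{equation}\label{eq:expansion}
\om=\sum_{i=0}^nb_i(\lam)\lam^{-i}+O(|\lam|^{-n}),\qquad\lam\in\Theta .
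\end{equation}

Let $\pi^u,\pi^c,\pi^s$ be the spectral projections of $A|_W$ corresponding to the eigenvalues of modulus $>1$, $=1$ and $<1$.

\begin{lemma}\label{lem:rigid}
There is $C_1$ with the following property. Let $\pi$ be $\pi^u$ or $\pi^u+\pi^c$, let $n\ge1$, and suppose that $\|\pi\beps_n\|\le e^{-C_1n}$. Then $\pi\bp_n=\eta\,\pi\bh_n$, where $\eta=\theta^{-n}\nu(\bp_n)$.
\end{lemma}

\begin{proof}
We have
$$\theta^n\pi\bp_n-\nu(\bp_n)\pi\bh_n=\nu(\pi\beps_n)\pi\bh_n-\theta^n\pi\beps_n .$$
The projection $\pi$ is a polynomial in $A$ with coefficients in $K$. So the coordinates of the left-hand side lie in $K$, have bounded denominators, and have all conjugates $O(\theta^{2n})$. By Liouville's inequality, each of them is zero or has modulus at least $e^{-Cn}$. The right-hand side is $O(\theta^ne^{-C_1n})$, so it vanishes if $C_1$ is large.
\end{proof}

\section{Estimates of twisted Birkhoff sums}\label{sec:sums}

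In Sections~\ref{sec:sums}--\ref{sec:circle} the system is weakly mixing, and $f\in\Hk$ satisfies $\|f\|_\alpha\le1$. We say that $x$ \emph{begins with} a word $w$ if $x_0\cdots x_{|w|-1}=w$. Define
$$\Delta_n(\om)=\theta^{-n}\sup\bigl\{|S^x_{h_n(v)}(f,\om)|:\ v\in\Rk,\ x\text{ begins with }\zeta^n(v)\bigr\}.$$
For $N\ge n$, the word $\zeta^N(v)$ consists of $O(\theta^{N-n})$ words $\zeta^n(w)$, so $\Delta_N\le C\Delta_n$. Any admissible word of length $R$ consists of $O(R\theta^{-N})$ words $\zeta^N(w)$ and two words of length $O(\theta^N)$. Hence $|S_R^x(f,\om)|\le CR\Delta_N(\om)+C\theta^N$, and \eqref{eq:fejer} gives
\begin{equation}\label{eq:reduce}
\sigma_f(B_r(\om))\le C\Delta_N(\om)^2+Cr,\qquad N=\bigl\lfloor\tfrac12\log_\theta\tfrac1r\bigr\rfloor .
\end{equation}

We now introduce the twisted (or spectral) cocycle of \cite{BS14,BS20}. If $\zeta(v)=v_1\cdots v_k$, put
$$M_n(v,w)=\sum_{j:\,v_j=w}e\bigl(\om h_n(v_1)+\dots+\om h_n(v_{j-1})\bigr),\qquad M_{l,N}=M_{N-1}\cdots M_l .$$
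The word $\zeta^N(v)$ decomposes into words $\zeta^l(w)$, and $M_{l,N}(v,w)$ is the sum of $e(j\om)$ over the starting positions $j$ of those of type $w$. The entries of $M_n$ are dominated in modulus by those of $A$, so $\|M_n\|\le\theta$.

For each $l$ and $w\in\Rk$ choose a point $x$ beginning with $\zeta^l(w)$, and let $\Phi_l(w)=S^x_{h_l(w)}(f,\om)$. Then $\|\Phi_l\|\le C\theta^l$. Another choice of $x$ changes $\Phi_l(w)$ by at most $2\sum_{m\le h_l(w)}m^{-\alpha}=O(\theta^{(1-\alpha)l})$. Consequently, if $l\le N$ and $x$ begins with $\zeta^N(v)$, then
\begin{equation}\label{eq:cocycle}
S^x_{h_N(v)}(f,\om)=(M_{l,N}\Phi_l)(v)+O(\theta^{N-\alpha l}).
\end{equation}

The first estimate is a version of the product bound \cite[Proposition 3.5]{BS14}.

\begin{lemma}\label{lem:riesz}
For $0\le l\le N$,
$$\Delta_N(\om)\le C\exp\Bigl(-c\sum_{l<k<N}\|\beps_k\|^2\Bigr)+C\theta^{-\alpha l}.$$
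\end{lemma}

\begin{proof}
Let $v,w\in\Rk$. By \eqref{eq:proper}, $\zeta^2(v)$ contains $\zeta(w)$, which starts with the block $w_0$ and is followed by the block $w_0$. So the $(v,w_0)$ entry of $M_kM_{k-1}$ contains two terms whose ratio is $e(\om h_k(w))$. Since $|1+e(y)|\le2-c\|y\|_\T^2$, the modulus of this entry is at most $A^2(v,w_0)-c\|\om h_k(w)\|_\T^2$. Maximizing over $w$ and using \eqref{eq:dist}, we get $\|M_kM_{k-1}\|\le\theta^2\exp(-c\|\beps_k\|^2)$.

Apply this to the even or to the odd $k\in(l,N)$, whichever gives the larger sum, and use \eqref{eq:cocycle}.
\end{proof}

\begin{lemma}\label{lem:rational}
For each $q\in\N$ there are $c,C>0$, depending also on $q$, such that $\Delta_N(\om)\le C(\|q\om\|_\T^c+e^{-cN})$ for all $\om$ and $N$.
\end{lemma}

\begin{proof}
We first show that $\Delta_n(\om_0)\le Ce^{-cn}$ for $\om_0\in q^{-1}\Z$.

If $\om_0\notin\Z$, Lemma~\ref{lem:host} shows that no $\om_0\bh_k$ is an integer vector. So $\|\beps_k\|\ge c$ for all $k$, and we apply Lemma~\ref{lem:riesz} with $l=\lfloor n/2\rfloor$.

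If $\om_0=0$, then $M_{l,n}=A^{n-l}$. By unique ergodicity and $\int f\,d\mu=0$ we have $\Delta_n(0)\to0$. Dividing \eqref{eq:cocycle} by $\theta^N$ and letting $N\to\infty$, we get $|\nu(\Phi_l)|\le C\theta^{(1-\alpha)l}$. Then \eqref{eq:gap} and \eqref{eq:cocycle} give $\Delta_n(0)\le C\theta^{-\alpha l}+C(\theta_*/\theta)^{n-l}$. Again take $l=\lfloor n/2\rfloor$.

For general $\om$, compare with the nearest $\om_0\in q^{-1}\Z$. For $n\le N$,
$$\Delta_N(\om)\le C\Delta_n(\om)\le Ce^{-cn}+C\theta^n\|q\om\|_\T .$$
Take the largest $n\le N$ with $\theta^{2n}\|q\om\|_\T\le1$.
\end{proof}

The next lemma is the additional source of cancellation.

\begin{lemma}\label{lem:exit}
For each $\kappa>0$ there are $c,C>0$, depending also on $\kappa$, with the following property. If $\delta:=\|\beps_t\|>0$ and $|\nu(\beps_t)|\ge\kappa\delta$, then
$$\Delta_N(\om)\le C\bigl(\delta^c+\theta^{-\alpha t}+\delta^{-1}\theta^{t-N}\bigr)\qquad\text{for all }N\ge t .$$
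\end{lemma}

\begin{proof}
Since $\Delta_N$ is bounded, we may assume that $\delta$ is small and that $\theta^{N-t}\ge\delta^{-1}$. Let $\bg_k=(1-e(\om h_k(v)))_{v\in\Rk}$. The sum defining $(M_k\bg_k)(v)$ telescopes, so $M_k\bg_k=\bg_{k+1}$. This is the invariant section of \cite{RS,Sol}.

We have $\bg_t=2\pi i\beps_t+O(\delta^2)$. Hence $\|\bg_t\|\le C\delta$ and $|\nu(\bg_t)|\ge\kappa\delta$. Write $\Phi_t=a\bg_t+\psi$ with $a=\nu(\Phi_t)/\nu(\bg_t)$. Then
$$|a|\le C\theta^t/\delta,\qquad\|\psi\|\le C\theta^t,\qquad\nu(\psi)=0 .$$
The first summand does not grow: $\|M_{t,N}(a\bg_t)\|=\|a\bg_N\|\le C\theta^t/\delta$.

For the second summand, put $k=\lfloor\frac12\log_\theta\frac1\delta\rfloor\le N-t$. An entry of $M_{t,t+k}$ is a sum of $O(\theta^k)$ terms $e(y)$, where each $y$ is congruent modulo $1$ to a sum of $O(\theta^k)$ coordinates of $\beps_t$. So $\|M_{t,t+k}-A^k\|\le C\delta\theta^{2k}$. By \eqref{eq:gap},
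$$\|M_{t,N}\psi\|\le\theta^{N-t-k}\,C(\theta_*^k+\delta\theta^{2k})\,\theta^t\le C\theta^N\delta^c .$$
Now use \eqref{eq:cocycle} with $l=t$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:hyp}

In this section we assume only that the system is weakly mixing and that $\Theta$ has no element of modulus one. Let $\Theta^u=\{\lam\in\Theta:|\lam|>1\}$.

\subsection{Sums of $S$-units}
Normalize the absolute values $|\cdot|_\wp$ of $K$ so that, for $\wp$ above $p\le\infty$, the restriction to $\Q$ is $|\cdot|_p^{[K_\wp:\Q_p]/[K:\Q]}$. A collection of numbers is \emph{nondegenerate} if no nonempty subcollection has sum zero.

We use \cite[Theorem 1.2]{EF}, together with the description of the exceptional subspace given directly after it. That subspace is defined by the vanishing of certain subsums, so it contains no nondegenerate point.

\begin{theorem}[Evertse--Ferretti]\label{th:EF}
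Let $\Pk$ be a finite set of places of $K$, let $l\ge2$, and let $0<\delta\le1$. For $\wp\in\Pk$, let $\mathcal L_{1\wp},\dots,\mathcal L_{l\wp}$ be linearly independent forms taken from $\{X_1,\dots,X_l,X_1+\dots+X_l\}$. Let $c_{i\wp}$ be reals with $\sum_ic_{i\wp}=0$ for each $\wp\in\Pk$ and $\sum_{\wp\in\Pk}\max_ic_{i\wp}\le1$. Then there are $Q_1,\dots,Q_m>1$, with
$$m\le10^5\,4^l\,l^{10}\delta^{-2}\log(6l/\delta),$$
such that the following holds. If $Q\ge l^{1/\delta}$ and some nondegenerate $\bx\in K^l$ satisfies
\begin{equation}\label{eq:EF}
\prod_{\wp\in\Pk}\max_i\bigl(|\mathcal L_{i\wp}(\bx)|_\wp\,Q^{-c_{i\wp}}\bigr)\prod_{\wp\notin\Pk}\max_i|x_i|_\wp\le Q^{-\delta},
\end{equation}
then $Q_k\le Q<Q_k^{\delta^{-1}\log6l}$ for some $k$.
\end{theorem}

Fix a finite set $\Pk$ of places, containing the archimedean ones, such that all $\lam\in\Theta$ and all nonzero $\varphi_\lam(\bz)$ with $\bz\in F$ are $\Pk$-units. Put $s=\#\Pk$, and for $y\in K^*$ put $\hh(y)=\max_{\wp\in\Pk}\bigl|\log|y|_\wp\bigr|$.

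\begin{lemma}\label{lem:sums}
For $\beta\in(0,1)$ there are a constant $C_\beta$ and sets $J_l\subset\N$, $l\ge1$, with $\#J_l\le C_\beta^l$, such that the following holds. Let $n=2^j$ with $j\in\N\setminus J_l$. Consider a nondegenerate collection of at most $l$ numbers $x_i=y_i\lam_i^{-a_i}$, where $\lam_i\in\Theta$, the $a_i\in[0,n]$ are integers, and the $y_i$ are nonzero $\Pk$-integers with $\sum_i\hh(y_i)\le\beta n$. Then
$$\Bigl|\sum_ix_i\Bigr|_\wp\ge e^{-4s\beta n}\max_i|x_i|_\wp\qquad\text{for all }\wp\in\Pk .$$
\end{lemma}

\begin{proof}
The case of one number is trivial. Taking a union of exceptional sets, it suffices to treat collections of exactly $l\ge2$ numbers. Order them so that $a_1\le\dots\le a_l$, and suppose that $|\sum x_i|_{\wp_0}<e^{-4s\beta n}|x_{i_0}|_{\wp_0}$ for some $i_0$ and $\wp_0\in\Pk$.

Let $B=\max_{\lam\in\Theta}\hh(\lam)$. Round $a_i/n$ down to a multiple $\tilde a_i$ of $\beta/(Bl)$, and round $\hh(y_i)/n$ up to a multiple $\tilde h_i$ of $\beta/l$. Then $\sum\tilde h_i\le2\beta$. We call $(i_0,\wp_0,(\lam_i,\tilde a_i,\tilde h_i)_{i\le l})$ the \emph{type} of the collection. As the $\tilde a_i$ are nondecreasing, the number of types is at most
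$$sl\cdot(\#\Theta)^l\cdot2^{l+Bl/\beta+1}\cdot\binom{3l}{l},$$
which is exponential in $l$.

Fix a type. Let $\mathcal L_{i_0\wp_0}=X_1+\dots+X_l$, and $\mathcal L_{i\wp}=X_i$ for all other pairs $(i,\wp)$. Put
$$w_{i\wp}=-\tilde a_i\log|\lam_i|_\wp+\tilde h_i+\beta/l,$$
except that for $(i,\wp)=(i_0,\wp_0)$ we subtract $4s\beta$ from this value. Then $|\mathcal L_{i\wp}(\bx)|_\wp\le e^{nw_{i\wp}}$ and $|w_{i\wp}|\le B':=B+3+4s$. The product formula for the $\lam_i$ gives
$$\sum_{i,\wp}w_{i\wp}\le3s\beta-4s\beta\le-\beta .$$
Let $\bar w_\wp=l^{-1}\sum_iw_{i\wp}$, and set
$$c_{i\wp}=\frac{w_{i\wp}-\bar w_\wp}{2sB'},\qquad Q=e^{2sB'n},\qquad\delta=\frac{\beta}{2sB'l}.$$
These $c_{i\wp}$ satisfy the hypotheses of Theorem~\ref{th:EF}. Since the $x_i$ are $\Pk$-integers, the left-hand side of \eqref{eq:EF} is at most $\exp(n\sum_\wp\bar w_\wp)\le Q^{-\delta}$.

The forms, the $c_{i\wp}$ and $\delta$ depend only on the type. Since $\log Q=2sB'\,2^j$, the condition $Q<l^{1/\delta}$ and each of the $m$ intervals in Theorem~\ref{th:EF} allow at most $1+\log_2(\delta^{-1}\log6l)$ values of $j$. So for each type, $j$ lies in a fixed set whose size is at most exponential in $l$. Let $J_l$ be the union of these sets.
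\end{proof}

\subsection{Algebraic consequences of weak mixing}
Part (i) of the next lemma is a variant of the construction of eigenvalues in \cite{FMN} and \cite[Section 4]{BMS}.

\begin{lemma}\label{lem:family}
{\rm(i)} There is $q\in\N$ with the following property. Suppose that numbers $\eta_\lam\in q_0^{-1}\Z[\lam,\lam^{-1}]$, $\lam\in\Theta$, satisfy $\tau(\eta_\lam)=\eta_{\tau\lam}$ for all $\tau\in\operatorname{Gal}(K/\Q)$. If $\eta_\lam$ has the same value $\eta$ for all $\lam\in\Theta^u$, then $q\eta\in\Z$.

{\rm(ii)} Every $\lam\in\Theta^u$ is multiplicatively independent of some $\lam'\in\Theta^u$.
\end{lemma}

\begin{proof}
(i) For large $n$ we have $h_n(v)=\sum_{\lam\in\Theta}P_{\lam,v}(n)\lam^n$ with unique polynomials $P_{\lam,v}\in K[x]$. By uniqueness, $\tau(P_{\lam,v})=P_{\tau\lam,v}$. Choose $q_1\in\N$ so that all $q_1P_{\lam,v}$ have algebraic integer coefficients, and put $q=q_0q_1$.

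For large $n$, the number $k_n=q\sum_\lam\eta_\lam P_{\lam,v}(n)\lam^n$ is a Galois-invariant algebraic integer, so $k_n\in\Z$. The difference $q\eta h_n(v)-k_n$ involves only eigenvalues with $|\lam|<1$, so it tends to zero. Since $\eta=\eta_\theta$ is real, Lemma~\ref{lem:host} gives $q\eta\in\Z$.

(ii) Otherwise all elements of $\Theta^u$ are multiplicatively dependent with $\theta$. Then there are positive integers $b$ and $a_\lam$ such that $\lam^{a_\lam}=\theta^b$ for all $\lam\in\Theta^u$. Conjugate numbers have the same Weil height, so $a_\lam=a_{\lam'}$ whenever $\lam,\lam'\in\Theta^u$ are conjugate. We can therefore extend $\lam\mapsto a_\lam$ to a Galois-invariant function on $\Theta$. Applying (i) to $\eta_\lam=\lam^{-ka_\lam}$ gives $q\theta^{-kb}\in\Z$ for all $k\ge1$, which is impossible.
\end{proof}

\subsection{Counting nonzero digits}

\begin{prop}\label{prop:digits}
There are $\beta_0\in(0,1)$, constants $c,C>0$, and sets $J'_k\subset\N$ with $\#J'_k\le C^k$ for $k\ge1$, such that the following holds. Let $n=2^j$ be sufficiently large, with $k\le\sqrt n$ and $j\notin J'_k$. If $\om$ has at most $k$ nonzero digits $\bz_i$ with $\beta_0n<i\le n$, then $\|q\om\|_\T\le Ce^{-cn}$, where $q$ is as in Lemma~\ref{lem:family}.
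\end{prop}

\begin{proof}
Let $\lam,\lam'\in\Theta$. Suppose that $y\ne0$ is a sum of terms $b_i(\lam)\lam^{-i}$ and $-b_i(\lam')\lam'^{-i}$ with $i\le t$, each used at most once. Then $y$ is a $\Pk$-integer, and $|y|_\wp\le e^{C(t+1)}$ for $\wp\in\Pk$. Since $\prod_{\wp\in\Pk}|y|_\wp\ge1$, there is $C_2\ge1$ such that
\begin{equation}\label{eq:liouville}
\hh(y)\le C_2(t+1).
\end{equation}

Let $\beta>0$ be small, to be fixed at the end. Until then no constant depends on $\beta$, and $n$ is large in terms of $\beta$. Put $\beta_0=\beta/(4C_2)$, $J'_k=J_{2k+1}$ and $\lam_*=\min_{\lam\in\Theta^u}|\lam|>1$.

\smallskip
{\bf Step 1: removing vanishing sums.}
Let $I=\{i\in(\beta_0n,n]:\bz_i\ne0\}$. For $\lam\in\Theta$, remove from $I$ a maximal subset over which the terms $b_i(\lam)\lam^{-i}$ sum to zero, and call the remaining set $I_\lam$. By \eqref{eq:galois}, we can choose the same $I_\lam$ for conjugate eigenvalues. By maximality, the collection $(b_i(\lam)\lam^{-i})_{i\in I_\lam}$ is nondegenerate. Put $H_\lam=\sum_{i\le\beta_0n}b_i(\lam)\lam^{-i}$. Then \eqref{eq:expansion} gives
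\begin{equation}\label{eq:reduced}
\om=H_\lam+\sum_{i\in I_\lam}b_i(\lam)\lam^{-i}+O(\lam_*^{-n}),\qquad\lam\in\Theta^u .
\end{equation}

\smallskip
{\bf Step 2: a long gap.}
We claim that there are constants $C_3\ge1$ and $\kappa\in(0,1)$ such that, if $\beta$ is small,
\begin{equation}\label{eq:longgap}
I_\lam\cap(C_3\beta n,\kappa n)=\varnothing\qquad\text{for all }\lam\in\Theta^u .
\end{equation}
Fix $\lam\in\Theta^u$, and choose $\lam'\in\Theta^u$ multiplicatively independent of $\lam$. Consider the collection consisting of
$$H_\lam-H_{\lam'}\ \text{ (if nonzero)},\qquad b_i(\lam)\lam^{-i}\ \ (i\in I_\lam),\qquad-b_i(\lam')\lam'^{-i}\ \ (i\in I_{\lam'}).$$
It has at most $2k+1$ members, and its sum is $O(\lam_*^{-n})$ by \eqref{eq:reduced}. We regard the first member as $(H_\lam-H_{\lam'})\lam'^{\,0}$. By \eqref{eq:liouville}, the values of $\hh$ at the coefficients add up to at most $C_2(\beta_0n+1)+O(k)\le\beta n$. So Lemma~\ref{lem:sums} applies to every nondegenerate subcollection.

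Remove minimal subcollections with sum zero one after another, until the remainder is nondegenerate or empty. Let $x=b_i(\lam)\lam^{-i}$ with $i\in I_\lam$. There are two cases.

Suppose that $x$ lies in the remainder. The remainder still has sum $O(\lam_*^{-n})$. Lemma~\ref{lem:sums}, at the place given by the inclusion $K\subset\C$, yields
$$c\theta^{-i}\le|x|\le Ce^{C\beta n}\lam_*^{-n}.$$
For small $\beta$ this implies $i\ge\kappa n$, where $\kappa=\log\lam_*/(2\log\theta)$.

Suppose that $x$ lies in a minimal subcollection with sum zero. By Step 1, this subcollection also contains a member $x'=y'\lam'^{-i'}$ of the first or third kind. Deleting $x$ leaves a nondegenerate collection with sum $-x$, so $|x|_\wp\ge e^{-4s\beta n}|x'|_\wp$ for all $\wp\in\Pk$. Deleting $x'$ gives the same inequality with $x$ and $x'$ interchanged. Therefore
$$\bigl|\,i\log|\lam|_\wp-i'\log|\lam'|_\wp\bigr|\le(4s+1)\beta n\qquad\text{for all }\wp\in\Pk .$$
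The logarithmic embedding maps the $\Pk$-units onto a discrete group, and its kernel consists of the roots of unity. So the vectors $(\log|\lam|_\wp)_{\wp\in\Pk}$ and $(\log|\lam'|_\wp)_{\wp\in\Pk}$ are linearly independent over $\R$. It follows that $i\le C_3\beta n$, which proves \eqref{eq:longgap}.

\smallskip
{\bf Step 3: an eigenvalue close to $q\om$.}
For $\lam\in\Theta$ put
$$\eta_\lam=H_\lam+\sum_{i\in I_\lam,\ i\le C_3\beta n}b_i(\lam)\lam^{-i}.$$
Then $\eta_\lam\in q_0^{-1}\Z[\lam,\lam^{-1}]$ and $\tau(\eta_\lam)=\eta_{\tau\lam}$. By \eqref{eq:reduced} and \eqref{eq:longgap}, we have $|\om-\eta_\lam|\le C\lam_*^{-\kappa n}$ for $\lam\in\Theta^u$. On the other hand, by \eqref{eq:liouville} a nonzero difference $\eta_\lam-\eta_{\lam'}$ has modulus at least $e^{-C\beta n}$.

Now fix $\beta$ small enough. Then all the $\eta_\lam$ with $\lam\in\Theta^u$ are equal to one number $\eta$. Lemma~\ref{lem:family}(i) gives $q\eta\in\Z$, and hence $\|q\om\|_\T\le C\lam_*^{-\kappa n}$.
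\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:reduce}, it suffices to show that for large $N$ and all $\om$,
\begin{equation}\label{eq:goal}
\Delta_N(\om)\le C\exp(-c\log N\log\log N).
\end{equation}
Take $k=\lfloor c_1\log\log N\rfloor$, with $c_1>0$ so small that $\#J'_k\le\sqrt{\log N}$. There are at least $c\log N$ numbers $n=2^j\in[\sqrt N,N]$ with $j\notin J'_k$.

If for one of them the interval $(\beta_0n,n]$ carries at most $k$ nonzero digits, then $\|q\om\|_\T\le Ce^{-c\sqrt N}$ by Proposition~\ref{prop:digits}. In this case \eqref{eq:goal} follows from Lemma~\ref{lem:rational}.

Otherwise each of these intervals carries more than $k$ nonzero digits. Any index lies in a bounded number of them, so $(\beta_0\sqrt N,N]$ carries at least $ck\log N$ nonzero digits. Now \eqref{eq:goal} follows from \eqref{eq:rho} and Lemma~\ref{lem:riesz} with $l=\lfloor N^{1/3}\rfloor$.
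\end{proof}

\section{The non-hyperbolic case: proof of Theorem~\ref{th:all}}\label{sec:circle}

\subsection{Roots of unity}
To prove (ii) we show that $\Delta_N(\om)\le CN^{-c}$. If $\Theta$ has no element of modulus one, this follows from \eqref{eq:goal}.

Otherwise $1\in\Theta$. By \eqref{eq:galois} we have $q_0\varphi_1(\beps_k)\equiv q_0\om\pmod1$, so $\|\beps_k\|\ge c\|q_0\om\|_\T$ for all $k$. If $\|q_0\om\|_\T\ge N^{-1/4}$, then Lemma~\ref{lem:riesz} with $l=\lfloor N/2\rfloor$ gives $\Delta_N(\om)\le Ce^{-c\sqrt N}$. If not, Lemma~\ref{lem:rational} gives $\Delta_N(\om)\le CN^{-c}$. \qed

\subsection{The general case}
The next lemma allows for Jordan blocks on the unit circle.

\begin{lemma}\label{lem:center}
For $\by\in\pi^cW$ and $m\ge1$,
$$\max_{0\le k\le m}\|A^k\by\|^2\le\frac Cm\sum_{k=0}^m\|A^k\by\|^2 .$$
\end{lemma}

\begin{proof}
In a Jordan basis, each coordinate of $A^k\by$ has modulus $|P(k)|$ for a polynomial $P$ of degree less than $D$. We may assume that $m\ge D$; put $b=\lfloor m/D\rfloor$. For each integer $a\in[0,b)$, Lagrange interpolation gives $\max_{[0,m]}|P|^2\le C\sum_{i=0}^{D-1}|P(a+ib)|^2$. Now average over $a$.
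\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(i)]
Let $N$ be large and put $Y=\sqrt{\log N}$. By \eqref{eq:reduce}, it suffices to show that $\Delta_N(\om)\le CY^{-c}$.

If $\bz_k=0$ for $n<k\le m$, then $\beps_k=A^{k-n}\beps_n$ and $\bp_k=A^{k-n}\bp_n$ in this range. Since the $\beps_k$ are bounded,
\begin{equation}\label{eq:hyp}
\|\pi^u\beps_n\|\le Ce^{-c(m-n)},\qquad\|\pi^s\beps_k\|\le Ce^{-c(k-n)}\quad(n\le k\le m).
\end{equation}
Fix an integer $\Lambda\ge2$ so large that the first bound is at most $e^{-C_1n}$ whenever $m\ge\Lambda n$ and $n\ge1$.

\smallskip
{\bf Case 1.} Suppose that for every integer $n\in[\sqrt Y,Y]$ there is a nonzero digit with index in $(n,\Lambda n]$. Then $(\sqrt Y,\Lambda Y]$ carries at least $c\log Y$ nonzero digits. By \eqref{eq:rho} and Lemma~\ref{lem:riesz} with $l=\lfloor\sqrt Y\rfloor-1$, we get $\Delta_N(\om)\le CY^{-c}$.

\smallskip
In the remaining cases, fix $n\in[\sqrt Y,Y]$ for which there is no such digit. Let $m$ be the largest integer not exceeding $N/2$ such that $\bz_k=0$ for $n<k\le m$. Then $m\ge\Lambda n$. By Lemma~\ref{lem:rigid}, the number $\eta=\theta^{-n}\nu(\bp_n)$ satisfies
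\begin{equation}\label{eq:line}
\pi^u\beps_k=(\om-\eta)\pi^u\bh_k,\qquad\nu(\beps_k)=(\om-\eta)\theta^k\qquad(n\le k\le m).
\end{equation}
Thus, throughout the gap, the expanding part of $\beps_k$ is dominated by the Perron--Frobenius direction, however many expanding eigenvalues there are.

\smallskip
{\bf Case 2.} Suppose that $\sum_{k=n}^m\|\beps_k\|^2\ge\sqrt m$. Lemma~\ref{lem:riesz} with $l=n-1$ gives $\Delta_N(\om)\le Ce^{-c\sqrt m}+C\theta^{-\alpha n}\le C/Y$.

\smallskip
From now on this sum is less than $\sqrt m$. Since $m-n\ge m/2$, Lemma~\ref{lem:center} yields
\begin{equation}\label{eq:small}
\|\pi^c\beps_k\|\le Cm^{-1/4}\qquad(n\le k\le m).
\end{equation}

{\bf Case 3.} Suppose that $m=\lfloor N/2\rfloor$. By \eqref{eq:hyp} and \eqref{eq:small},
$$\|(\pi^u+\pi^c)\beps_n\|\le CN^{-1/4}\le e^{-C_1Y}\le e^{-C_1n}.$$
Lemma~\ref{lem:rigid} now shows that $\eta\bh_n-\bp_n\in\pi^sW$. Hence $\eta\bh_k\to0\pmod L$, and $\eta\in\Z$ by Lemma~\ref{lem:host}. Taking $k=m$ in \eqref{eq:line}, we get $\|\om\|_\T\le C\theta^{-m}$. Lemma~\ref{lem:rational} with $q=1$ then gives $\Delta_N(\om)\le Ce^{-cN}$.

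\smallskip
{\bf Case 4.} Suppose that $m<\lfloor N/2\rfloor$. Then $\bz_{m+1}\ne0$, so $\|\beps_m\|\ge\rho$. By \eqref{eq:hyp}, \eqref{eq:line} and \eqref{eq:small},
$$\beps_k=(\om-\eta)\pi^u\bh_k+O(m^{-1/4})\qquad(3m/4\le k\le m).$$
Here $\|\pi^u\bh_k\|\asymp\theta^k$, and $m\ge\sqrt Y$ is large. Taking $k=m$, we find that $|\om-\eta|\theta^m\asymp1$. So for $t=m-\lfloor\frac18\log_\theta m\rfloor$ we have
$$\|\beps_t\|\asymp|\nu(\beps_t)|\asymp m^{-1/8}.$$
Lemma~\ref{lem:exit} gives
$$\Delta_N(\om)\le C\bigl(m^{-c}+\theta^{-\alpha t}+N^{1/8}\theta^{-N/2}\bigr)\le CY^{-c}.\qedhere$$
\end{proof}

\section{A lower bound and the proof of Theorem~\ref{th:lower}}\label{sec:lower}

We first find a spectral parameter whose orbit stays near the origin for an exponentially long time. Let $n$ be large. By Dirichlet's theorem in the torus $W/L$, there are an integer $1\le j\le\theta^n/4$ and a point $\bp\in L$ with $\|j\theta^{-n}\bh_n-\bp\|\le C\theta^{-n/D}$. Put
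$$\om=\theta^{-n}\nu(\bp),\qquad\by=\om\bh_n-\bp .$$
Since $|\nu(\bp)-j|\le C\theta^{-n/D}$, we have $\theta^{-n}/2\le\om\le1/2$ and $\|\by\|\le C\theta^{-n/D}$. Also $\nu(\by)=0$.

By hypothesis, the eigenvalues of $A$ on $W\cap\ker\nu$ have modulus at most one. Hence $\|A^k\by\|\le C(k+1)^{D-1}\theta^{-n/D}$. As $\om\bh_{n+k}\equiv A^k\by\pmod L$, for $N=\lfloor\theta^{n/(2D^2)}\rfloor$ we obtain
\begin{equation}\label{eq:stay}
\sum_{k=n}^{n+N}\max_{v\in\Rk}\|\om h_k(v)\|_\T\le C\theta^{-n/(2D)}.
\end{equation}

Next we use recognizability. Every $x\in X$ can be written uniquely as $T^i\zeta^n(x')$ with $x'\in X$ and $0\le i<|\zeta^n(x'_0)|$, and the pair $(i,x_0')$ is determined by the coordinates $x_j$ with $|j|\le C\theta^n$. For $n=1$ this is Moss\'e's theorem \cite{Mosse}, and the general case follows by iteration. Let $E$ be the set of $x$ for which $i=0$ and $x'_0=0$. Then $f_n=1_E-\mu(E)$ lies in $\Hk$, and $\|f_n\|_\alpha\le C\theta^n$.

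Each $x$ has nested decompositions into words $\zeta^k(v)$, $v\in\Rk$, at the levels $k=n,\dots,n+N$. By uniqueness, $T^jx\in E$ exactly when a word of level $n$ starts at position $j$. Let $R=\min_vh_{n+N}(v)$. The interval $[0,R)$ contains at least $cR\theta^{-n}$ such positions, and it meets at most two words of level $n+N$. So the difference of any two of these positions is a signed sum of numbers $h_k(v)$, with $O(1)$ terms for each $k\in[n,n+N]$. By \eqref{eq:stay}, the corresponding numbers $e(j\om)$ lie within $o(1)$ of each other. Therefore
$$|S_R^x(1_E,\om)|\ge cR\theta^{-n}\qquad\text{for all }x\in X .$$

Put $r_n=R^{-1/2}$. The integrand on the right of \eqref{eq:fejer} is at most $R^2$, and outside $B_{r_n}(\om)$ it is at most $(2r_n)^{-2}$. Hence
$$c\theta^{-2n}\le\sigma_{1_E}(B_{r_n}(\om))+\frac1{4R}.$$
Since $R\asymp\theta^{n+N}$, the last term is negligible, and $0\notin B_{r_n}(\om)$. So $\sigma_{f_n}$ and $\sigma_{1_E}$ agree on this arc. Using $\log(1/r_n)\asymp\theta^{n/(2D^2)}$, we get
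$$\sigma_{f_n}(B_{r_n}(\om))\ge c\theta^{-4n}\|f_n\|_\alpha^2\ge c\Bigl(\log\frac1{r_n}\Bigr)^{-8D^2}\|f_n\|_\alpha^2 .$$

Let $\Pi_n$ be the spectral projection of $U$ corresponding to this arc. Since $D\le d$, the operators $(\log\frac1{r_n})^{9d^2/2}\,\Pi_n:\Hk\to L^2(\mu)$ have unbounded norms. The uniform boundedness principle provides the required $f$. \qed

\begin{thebibliography}{99}

\bibitem{AFS} A. Avila, G. Forni and P. Safaee, \emph{Quantitative weak mixing for interval exchange transformations}, Geom. Funct. Anal. 33 (2023), 1--56.

\bibitem{BMS} A. I. Bufetov, J. Marshall-Maldonado and B. Solomyak, \emph{Local spectral estimates and quantitative weak mixing for substitution $\Z$-actions}, J. London Math. Soc. 111 (2025); arXiv:2403.12657.

\bibitem{BS14} A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. 260 (2014), 84--129.

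\bibitem{BS20} A. I. Bufetov and B. Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. 141 (2020), 165--205.

\bibitem{BE} Y. Bugeaud and J.-H. Evertse, \emph{On two notions of complexity of algebraic numbers}, Acta Arith. 133 (2008), 221--250.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Some new applications of the subspace theorem}, Compositio Math. 131 (2002), 319--340.

\bibitem{Dur} F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{EF} J.-H. Evertse and R. G. Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. 177 (2013), 513--590. Numbering as in arXiv:1008.2340.

\bibitem{FMN} S. Ferenczi, C. Mauduit and A. Nogueira, \emph{Substitution dynamical systems: algebraic characterization of eigenvalues}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 519--533.

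\bibitem{Host} B. Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems 6 (1986), 529--540.

\bibitem{Last} Y. Last, \emph{Quantum dynamics and decompositions of singular continuous spectra}, J. Funct. Anal. 142 (1996), 406--445.

\bibitem{MS} J. Marshall-Maldonado and B. Solomyak, \emph{Quantitative weak mixing for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem{Moll} N. Moll, \emph{Speed of weak mixing for the Chacon map}, arXiv:2308.00823.

\bibitem{Mosse} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques}, Bull. Soc. Math. France 124 (1996), 329--346.

\bibitem{Ng} K. D. Nguyen, \emph{Algebraic numbers and Fourier analysis: Salem's third problem}, arXiv:2604.18875.

\bibitem{Queff} M. Queff\'elec, \emph{Substitution dynamical systems---spectral analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

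\bibitem{RS} H. Rajabzadeh and P. Safaee, \emph{Twisted cocycle for interval exchange transformations: invariant structures and Lyapunov spectrum}, arXiv:2501.16824.

\bibitem{Sol} B. Solomyak, \emph{On the Lyapunov spectrum of the twisted cocycle for substitutions}, arXiv:2502.14308.

\bibitem{Stri} R. S. Strichartz, \emph{Fourier asymptotics of fractal measures}, J. Funct. Anal. 89 (1990), 154--187.

\end{thebibliography}

\end{document}
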